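\documentclass[12pt,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sq}{\sigma^{1/4}}
\newcommand{\Srel}{S_{\rm rel}}
\newcommand{\SKL}{S_{\rm KL}}

\begin{document}

\title{Quantum and Stochastic Thermodynamics of an Interacting Scalar Field
via a Completely Positive Brownian Thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a completely positive and trace-preserving (CPTP) quantization of a
self-interacting scalar field coupled to a Brownian thermostat. The field lives on a
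circle and has an arbitrary polynomial interaction bounded from below. No ultraviolet
cutoff, small coupling or tuning of the two friction coefficients is needed. For a free
field with tuned coefficients, our equation is that of Koide and Nicacio, whose
prescription is shown to violate complete positivity for nonlinear fields. We prove that
our evolution is the limit of its cutoff versions, uniformly in time, that it drives every
state to the interacting Gibbs state, and that it obeys the first and second laws. As
$\hbar\to0$, its solutions converge to those of the functional Fokker-Planck-Kramers
equation, however fast the cutoff is removed. This includes standard Brownian motion with
space-time white noise. For stepwise driving, work and entropy production converge to their
values in stochastic thermodynamics.
\end{abstract}
\maketitle

\section{Introduction}

Thermal relaxation is described by Langevin equations in stochastic thermodynamics
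\cite{sekimoto} and by Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) equations in quantum
thermodynamics \cite{lindblad,spohn}. One expects the first description to be the classical
limit of the second. To establish this for a given system, we need a quantum evolution that
is CPTP, relaxes to the exact Gibbs state, and has the prescribed Brownian motion as its
limit.

Koide and Nicacio approached this problem by canonical quantization of the
Fokker-Planck-Kramers (FPK) equation, first for particles \cite{KN1,KN2} and then for a real
scalar field in $1+1$ dimensions \cite{KN}. For the field, complete positivity and the second
law were obtained only without interaction. They also require a relation between the
frictions $\gamma_\phi$ and $\gamma_\Pi$ acting on the field and its momentum, which excludes
standard Brownian motion, $\gamma_\phi=0$. The existence of the continuum limit was assumed,
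and the classical limit was taken in the equation rather than in its solutions.

Much has been learned meanwhile about GKSL generators with Kubo-Martin-Schwinger detailed
balance. Their Dirichlet forms go back to Park \cite{park}. Explicit generators with
time-averaged jump operators were given in finite dimensions by Chen, Kastoryano and Gily\'en
\cite{CKG} and by Ding, Li and Lin \cite{DLL}. Becker, Rouz\'e and Salzmann \cite{BRS} proved
well-posedness and relaxation for unbounded Hamiltonians with finitely many jumps. Galkowski
and Zworski \cite{GZ} allow infinitely many jumps with square-summable norms. A white-noise
thermostat is outside both settings, because it couples equally to all modes and the vacuum
variances of the modes are not summable. Concerning the classical limit, J.-F.~Chen
\cite{JFC} recovered standard Brownian motion from such a generator for one harmonic
oscillator. The general correspondence theorems of Refs.~\cite{HRR,GZ2} concern finitely many
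degrees of freedom and Hamiltonians with bounded second derivatives.

In this paper we solve the problem for the interacting field on a circle, without cutoff. The
algebraic form of our generator is borrowed from Refs.~\cite{park,DLL}. The new results are
its construction in an interacting continuum field theory, the joint classical and continuum
limit of its solutions, and the convergence of work and entropy production. Two estimates make
this possible. The first uses momentum conservation to control the infinite sum over modes at
fixed $\hbar$. The second uses the field equation to control this sum uniformly in $\hbar$.

Sections \ref{sec:model} and \ref{sec:st} describe the classical model and its
thermodynamics. The quantum master equation and its limits are presented in
Sec.~\ref{sec:qme}, and its thermodynamics in Sec.~\ref{sec:qt}. Section \ref{sec:concl}
discusses what remains open. The longer proofs are given in the appendices.

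\section{Field model and Brownian thermostat}\label{sec:model}

We set $c=k_{\rm B}=1$ and fix the inverse temperature $\beta$, the mass $m_0>0$ and the
length $\ell$ of the circle. Let $e_j$, $j\in\mathbb Z$, be the real orthonormal Fourier
basis, with $k_j=2\pi j/\ell$ and $\omega_j^2=k_j^2+m_0^2$. The Hamiltonian is $H=H_0+V$,
where
\begin{equation}
H_0=\frac12\sum_j(\Pi_j^2+\omega_j^2\phi_j^2),\qquad
V=\int_0^\ell P(\Phi_N(x))\,\ud x,\qquad
\Phi_N=\sum_{|j|\le N}\phi_je_j .
\end{equation}
Here $P$ is zero or a polynomial of even degree $d$ with positive leading coefficient. The
cutoff $N$ may be infinite. We write $F_j=\partial V/\partial\phi_j$. Deleting the free modes
$|j|>N$, for finite $N$, gives the \emph{finite-mode model}, to which our proofs also apply.

The thermostat of Ref.~\cite{KN} is
\begin{align}
\ud\phi_j&=(\partial_{\Pi_j}H-\gamma_\phi\partial_{\phi_j}H)\,\ud t
 +\sqrt{2\gamma_\phi/\beta}\,\ud B^\phi_j,\nonumber\\
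\ud\Pi_j&=-(\partial_{\phi_j}H+\gamma_\Pi\partial_{\Pi_j}H)\,\ud t
 +\sqrt{2\gamma_\Pi/\beta}\,\ud B^\Pi_j,\label{sde}
\end{align}
with independent Wiener processes and coefficients depending on $|k_j|$. We introduce an index
$\alpha=(j,1)$ or $(j,2)$ and put
\begin{equation}
X_{j1}=\phi_j,\quad X_{j2}=\Pi_j/\omega_j,\quad
\gamma_{j1}=\gamma_\Pi(|k_j|),\quad \gamma_{j2}=\omega_j^2\gamma_\phi(|k_j|).
\end{equation}
Our only assumption on the damping rates $\gamma_\alpha$ is
\begin{equation}\label{rates}
\inf_j\gamma_{j1}>0,\qquad \gamma_{j2}\ge0,\qquad \sup_\alpha\gamma_\alpha<\infty .
\end{equation}
The tuning of Ref.~\cite{KN} is $\gamma_{j1}=\gamma_{j2}$. Space-time white noise corresponds
to constant $\gamma_{j1}$ and $\gamma_{j2}=0$. Indices with $\gamma_\alpha=0$ are omitted from
now on.

Let $\mu_0$ be the Gaussian Gibbs measure of $H_0$, and $\mu\propto e^{-\beta V}\mu_0$ that of
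$H$. For a distribution $\nu_t=r_t\mu$, the FPK equation of Eq.~(\ref{sde}) is
\begin{equation}\label{fpk}
\partial_tr=-\sA r-\sum_\alpha\frac{\gamma_\alpha}{\beta}\sD_\alpha^*\sD_\alpha r,\qquad
\sA r=\{r,H\}_{\rm PB},\quad \sD_\alpha r=\{X_\alpha,r\}_{\rm PB},
\end{equation}
where $\sD_\alpha^*=-\sD_\alpha+\beta\{X_\alpha,H\}_{\rm PB}$ is the adjoint in $L^2(\mu)$.

With infinitely many modes, the meaning of this equation must be specified. Let $\cC$ be the
span of the functions $e^{iX}$, with $X$ a finite real linear combination of the $\phi_j$ and
$\Pi_j$. Derivatives are taken in the weak sense, by duality with $\cC$, and
$\langle\sD v,\sD u\rangle=\sum_\alpha(\gamma_\alpha/\beta)\langle\sD_\alpha v,\sD_\alpha u\rangle$.
We say that a strongly continuous contraction semigroup $\sT_t$ on $L^2(\mu)$ \emph{solves}
Eq.~(\ref{fpk}) if, for $g\in\cC$ and $\lambda>0$, the function
$u=\int_0^\infty e^{-\lambda t}\sT_tg\,\ud t$ is bounded, has $\|\sD u\|<\infty$, and satisfies
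\begin{equation}\label{weak}
\lambda\langle v,u\rangle-\langle\sA v,u\rangle+\langle\sD v,\sD u\rangle
=\langle v,g\rangle\qquad\text{for all }v\in\cC .
\end{equation}
We shall find that exactly one such semigroup exists and that it extends to all probability
densities. In the finite-mode model it gives the law of Eq.~(\ref{sde}), by the superposition
principle \cite{trevisan} and pathwise uniqueness.

\section{Stochastic thermodynamics for the interacting field}\label{sec:st}

We drive the system by a \emph{step protocol}: the polynomial $P$ is changed at finitely many
times $t_i$, keeping its degree. Changes of the mass term and of the coupling constants are
both allowed. If $\delta_iV$ is the jump of $V$ at $t_i$, the mean work is
\begin{equation}
W_{\rm cl}=\sum_i\int\delta_iV\,\ud\nu_{t_i}.
\end{equation}
Let $\SKL(\nu|\mu)=\int r\ln r\,\ud\mu$. The entropy production is
\begin{equation}\label{sigmacl}
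\Sigma_{\rm cl}=\sum_{[t,t']}\left[\SKL(\nu_t|\mu)-\SKL(\nu_{t'}|\mu)\right],
\end{equation}
where the sum runs over the intervals of constant $P$, each with its own $\mu$.

In the finite-mode model, the heat $Q_{\rm cl}$ is the change of the mean energy during these
intervals. Then $\Sigma_{\rm cl}=\Delta S_{\rm cl}-\beta Q_{\rm cl}$, with $S_{\rm cl}$ the
Shannon entropy. With infinitely many modes the classical energy is infinite by equipartition,
but Eq.~(\ref{sigmacl}) remains meaningful.

\section{Quantum master equation for the interacting field}\label{sec:qme}

Now let $[\phi_j,\Pi_{j'}]=i\hbar\delta_{jj'}$ on Fock space, with $0<\hbar\le1$, and let $H_0$
and $V$ be normal ordered. For $N=\infty$, $H$ is the $P(\phi)_2$ Hamiltonian on the circle. It
has eigenvectors $|m\rangle$, eigenvalues $E_m$, and a Gibbs state $\sigma=e^{-\beta H}/Z$ with
eigenvalues $\sigma_m$ (Appendix \ref{app:gibbs}). A \emph{finite matrix} is an operator with
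finitely many nonzero entries in this basis. We define
\begin{equation}
(f(\sa)B)_{mm'}=f\!\left(\tfrac{\beta}{4}(E_m-E_{m'})\right)B_{mm'},\qquad
B(s)=e^{4is\sa}B,\qquad \dot B=\tfrac{i}{\hbar}[H,B].
\end{equation}
Thus $B(s)$ is the Heisenberg operator at time $\beta\hbar s$. For a Schwartz function $f$,
Fourier inversion gives $f(\sa)B=\int\check f(s)B(s)\,\ud s$ with $\int\check f=f(0)$. Schatten
norms are denoted by $\|\cdot\|_p$.

\subsection{Failure of direct quantization}

With $X_\alpha^-=e^{-2\sa}X_\alpha$, the master equation of Ref.~\cite{KN} reads
\begin{equation}\label{kn}
\partial_t\rho=-\frac i\hbar[H,\rho]+\sum_\alpha\frac{\gamma_\alpha}{\beta\hbar^2}
\left(X_\alpha^-\rho X_\alpha-X_\alpha X_\alpha^-\rho+{\rm h.c.}\right).
\end{equation}
No tuning can make it completely positive for a nonlinear field.

\begin{prop}\label{p:nogo}
Consider the finite-mode model with $d\ge4$ and any rates $\gamma_\alpha\ge0$, not all zero. No
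completely positive semigroup has a generator given by Eq.~(\ref{kn}) on finite matrices.
\end{prop}

\noindent\emph{Proof.} We apply the usual test of conditional complete positivity. Let $B$ be a
traceless finite matrix, and let $\psi=\sum_m|m\rangle\otimes|m\rangle$, summed over a finite
set supporting $B$. Starting from $\psi$, the population of $(B\otimes1)\psi$ is initially
zero. Its derivative must be nonnegative, that is,
\[
\re\sum_\alpha\gamma_\alpha\Tr(B^\dagger X_\alpha^-)\,\overline{\Tr(B^\dagger X_\alpha)}\ge0 .
\]
Let $\mathcal S$ be the span of the linearly independent operators $1$ and $X_\alpha$. Choose a
traceless $B_1$ with $\Tr(B_1^\dagger X_\alpha)=\delta_{\alpha\alpha'}$, and any $B_0$
orthogonal to $\mathcal S$. The inequality for $B_1+zB_0$, for all $z\in\mathbb C$, forces
$\Tr(B_0^\dagger X^-_{\alpha'})=0$. Hence $e^{-2\sa}\mathcal S\subset\mathcal S$.

Since $\mathcal S$ is finite dimensional, a nonzero polynomial in $e^{-2\sa}$ annihilates it.
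Only finitely many Bohr frequencies therefore occur in $\mathcal S$. By interpolation, $\sa$ is
a polynomial in $e^{-2\sa}$ there, so $\mathcal S$ is closed under time derivatives. It
contains some $\phi_j$ or $\Pi_j$, and so it contains $\dot\Pi_j=-\omega_j^2\phi_j-F_j$. But
$F_j$ is not affine: on constant fields, $\partial F_j/\partial\phi_j$ has degree $d-2\ge2$.
\hfill$\square$

\subsection{A completely positive quantization}

Fix a smooth even function $0<\theta\le1$ with $\theta(a)=1$ for $|a|\le1$ and
$\theta(a)=e^{-a^2}$ for $|a|\ge2$. Put $q_j(a)=\theta(a/(1+\beta\hbar\omega_j))$ and
\begin{equation}
Y_\alpha=q_j(\sa)X_\alpha,\qquad L_\alpha=e^{-\sa}Y_\alpha,\qquad
K_\alpha=i\tanh(\sa)\,(L_\alpha^\dagger L_\alpha).
\end{equation}
Our master equation is
\begin{equation}\label{qme}
\partial_t\rho=-\frac i\hbar[H,\rho]+\sum_\alpha\frac{\gamma_\alpha}{\beta\hbar^2}
\left(2L_\alpha\rho L_\alpha^\dagger-L_\alpha^\dagger L_\alpha\rho
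-\rho L_\alpha^\dagger L_\alpha-i[K_\alpha,\rho]\right).
\end{equation}

The filter $q_j$ passes the free frequency of mode $j$ unchanged, so it does not cut off high
modes. For $P=0$ we have $Y_\alpha=X_\alpha$. If also $\gamma_{j1}=\gamma_{j2}$, then
$K_{j1}+K_{j2}=0$. In this case Eqs.~(\ref{kn}) and (\ref{qme}) coincide: both have the
annihilation and creation operators as jumps, with rates
$2\gamma_{j1}e^{\pm\beta\hbar\omega_j/2}/(\beta\hbar\omega_j)$.

In general, Eq.~(\ref{qme}) is an infinite sum of unbounded terms, and its GKSL form does not
guarantee conservation of probability. Let $\sP_R$ project on energies $E_m\le R$, and replace
$Y_\alpha$ by $\sP_RY_\alpha\sP_R$. By momentum conservation, only finitely many bounded
dissipative terms remain. They define a CPTP semigroup $\Lambda_{t,R}$.

\begin{prop}\label{p:main}
Assume Eq.~(\ref{rates}). For every $P$, $\beta$, $\hbar$, $N\le\infty$ and every density
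matrix $\rho$, the following hold.

(a) The limit $\Lambda^N_t\rho=\lim_{R\to\infty}\Lambda_{t,R}\rho$ exists in trace norm. It
defines a strongly continuous CPTP semigroup that fixes $\sigma$.

(b) $\|\Lambda^N_t\rho-\sigma\|_1\to0$ as $t\to\infty$.

(c) $\sup_{t\ge0}\|\Lambda_t^N\rho-\Lambda_t^\infty\rho\|_1\to0$ as $N\to\infty$.
\end{prop}
The proof is in Appendices \ref{app:weak} and \ref{app:main}.

\subsection{Classical limit}

Take any sequence $\hbar_n\to0$, $N_n\to N_*\le\infty$. No relation between the two is imposed,
and $N_n=\infty$ is allowed. Let $\sigma_n$ and $\Lambda_t^{(n)}$ be the quantum objects, and
let $\mu$ and $\sT_t$ be the classical ones with cutoff $N_*$. For $g\in\cC$, the Weyl
quantization $\Op(g)$ replaces each $e^{iX}$ by the corresponding unitary.

For Hermitian trace-class $\rho_n$ and real $r\in L^1(\mu)$, we write $\rho_n\Rightarrow r\mu$
if
\begin{equation}\label{conv}
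\lim_n\|\rho_n-\sigma_n^{1/2}\Op(g)\sigma_n^{1/2}\|_1=\|r-g\|_{L^1(\mu)}
\qquad\text{for all real }g\in\cC .
\end{equation}
This is the counterpart of convergence in total variation. It implies
$\Tr\rho_ne^{iX}\to\int e^{iX}r\,\ud\mu$. Every probability density $r$ is the limit of some
sequence of density matrices. Moreover, $\rho_n\Rightarrow\nu$ does not depend on the
polynomial used for the reference states $\sigma_n$ and $\mu$.

\begin{prop}\label{p:cl}
Assume Eq.~(\ref{rates}). Equation (\ref{fpk}) is solved by a unique semigroup $\sT_t$, which
extends to $L^1(\mu)$ and preserves probability densities. If $\rho_n\Rightarrow r\mu$, then
\begin{equation}
\Lambda_t^{(n)}\rho_n\Rightarrow(\sT_tr)\mu\qquad\text{for every }t\ge0 .
\end{equation}
\end{prop}
This proposition and the properties just listed are proved in Appendix \ref{app:cl}.

In particular, complete positivity does not force a friction $\gamma_\phi$ on the classical
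field. The mechanism can be seen for $P=0$, where
$L_{j1}=\cosh(\beta\hbar\omega_j/4)\phi_j+i\sinh(\beta\hbar\omega_j/4)\Pi_j/\omega_j$, as for
the oscillator of Ref.~\cite{JFC}. The diffusion of $\phi_j$ required by positivity is present,
but it is of order $\hbar^2$.

\section{Quantum thermodynamics and its classical limit}\label{sec:qt}

For a step protocol, we use Eq.~(\ref{qme}) with the current Hamiltonian on each interval. The
work is $W=\sum_i\Tr\rho(t_i)\delta_iV$. The heat $Q$ is the sum of the changes of $\Tr\rho H$
on the intervals of constant $P$. With $S=-\Tr\rho\ln\rho$, the entropy production is
$\Sigma=\Delta S-\beta Q$. We denote the quantum relative entropy by $\Srel(\rho|\sigma)$.

\begin{prop}\label{p:thermo}
Assume Eq.~(\ref{rates}) and fix a step protocol of finite duration.

(a) For every $N\le\infty$ and every initial state of finite energy, $W$, $Q$ and $S$ are
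finite, and
\begin{equation}\label{laws}
\Delta\Tr\rho H=Q+W,\qquad \Sigma\ge0 .
\end{equation}

(b) Suppose that initially $\rho_n\Rightarrow\nu$ and
$\Srel(\rho_n|\sigma_n)\to\SKL(\nu|\mu)<\infty$, as is the case in equilibrium. Then both
relations hold at all later times, with the current Gibbs states, and
\begin{equation}\label{thermolimit}
W_n\to W_{\rm cl},\qquad \Sigma_n\to\Sigma_{\rm cl}.
\end{equation}

(c) In the finite-mode model with fixed $N$, the hypotheses of (b) also give
$Q_n\to Q_{\rm cl}$ and $\Delta S_n\to\Delta S_{\rm cl}$.
\end{prop}
See Appendix \ref{app:thermo} for the proof. By part (a), the thermodynamic quantities need no
ultraviolet subtraction beyond the normal ordering of $H$.

\section{Concluding remarks}\label{sec:concl}

We have shown that the stochastic thermodynamics of a nonlinear field on a circle is the
classical limit of the thermodynamics of a CPTP evolution of the $P(\phi)_2$ field. The
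restriction to free fields in Ref.~\cite{KN} cannot be lifted within the ordering rule used
there. With the ordering of Eq.~(\ref{qme}), both this restriction and the tuning of the
frictions disappear.

Some limitations remain. Equation (\ref{qme}) is phenomenological, like Eq.~(\ref{kn}). We have
given no rate of relaxation or of convergence in $\hbar$. Continuous driving and unbounded
damping rates, which Ref.~\cite{KN} allows formally for the free field, are not covered. The
proofs also use the finite volume and the fact that normal ordering suffices in one space
dimension.

\appendix

\section{Estimates for the Gibbs states}\label{app:gibbs}

We collect standard tools of constructive field theory \cite{nelson,SHK,simon,HK}, keeping
track of uniformity in $\hbar\le1$ and $N$.

Let $\varphi_j(s)$, $0\le s\le1$, be the periodic Gaussian paths that represent the free Gibbs
state at imaginary time $\beta\hbar s$. The variance of $\varphi_j(s)$ is
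\begin{equation}
c_j=\frac{\hbar}{2\omega_j}\coth\frac{\beta\hbar\omega_j}2\le\frac C{\omega_j},\qquad
0\le c_j-\frac\hbar{2\omega_j}\le\frac1{\beta\omega_j^2}.
\end{equation}
The average $\bar\varphi_j=\int_0^1\varphi_j\,\ud s$ has the classical variance
$1/(\beta\omega_j^2)$, and $\varphi_j(s)-\bar\varphi_j\to0$ in $L^2$ as $\hbar\to0$.

A \emph{Wick polynomial} $G_N$ is a finite sum of terms
$\int\kappa(x):\!\Phi_N(x)^k\!:\ud x$ with $k\le d$ and $\kappa$ bounded. Reordering it with
respect to the thermal covariance changes the lower coefficients by bounded amounts, which vary
by $O(1/M)$ among cutoffs $N\ge M$. A thermally ordered term has variance at most
$C\|\kappa\|_\infty^2\|c^{*k}\|_{\ell^\infty}$, where $c^{*k}$ is the $k$-fold convolution.
Young's inequality, $c\in\ell^{k/(k-1)}$, and Gaussian hypercontractivity give
\begin{equation}\label{wick}
\|G_N\|_{L^p}\le Cp^{d/2},\qquad
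\|G_N-G_M\|_{L^p}\le Cp^{d/2}M^{-\epsilon}\qquad(N\ge M\ge2,\ p\ge2),
\end{equation}
for some $\epsilon>0$. Also $V_M\ge-C(\ln M)^{d/2}$. As in Nelson's argument, Chebyshev's
inequality then bounds the probability of $V_N<-C(\ln M)^{d/2}-1$ by $Ce^{-M^{\epsilon'}}$, with
$\epsilon'>0$. Hence
\begin{equation}\label{nelson}
{\rm E}\,e^{-pV_N(\varphi(s)+h)}\le C_p\qquad(0<p<\infty).
\end{equation}
Here we have included a uniformly bounded shift $h$, which changes only lower-order terms.
Jensen's inequality extends the bound to time averages of $V_N$.

The same estimates hold for the vacuum measure. At fixed $\hbar$ we may thus use the following
results \cite{SHK,simon}. If $V$ and $e^{-V}$ belong to every $L^p$, $p<\infty$, then $H_0+V$
is essentially self-adjoint on $D(H_0)\cap\bigcap_pL^p$, with a lower bound controlled by the
norms of $e^{-V}$. Convergence of $V$ in every $L^p$, with these norms bounded, implies norm
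resolvent convergence. We apply the lower bound to $2V$, to $V-\epsilon V'$ and to
$V-\epsilon|V'-V|$, where $P'$ has the same degree as $P$ and $\epsilon$ is small. This gives the
form inequalities
\begin{equation}\label{forms}
H_0\le2H+C,\qquad H'\le CH+C',\qquad |V'-V|\le CH+C'.
\end{equation}
The first bounds the eigenvalues from below uniformly in $N$. Hence $e^{-tH_N}\to e^{-tH_\infty}$
in trace norm for every $t>0$.

Let $U=e^{iX}$ with $X=\sum_j(f_j\phi_j+f_j'\Pi_j)$. The Feynman-Kac formula gives
\begin{equation}\label{fk}
\Tr\sigma U=e^{-\frac12\sum_j\omega_j^2c_jf_j'^2}\,
\frac{{\rm E}\big[e^{i\sum_jf_j\varphi_j(0)}e^{-\beta\int_0^1V(\varphi(s)+h(s))\ud s}\big]}
{{\rm E}\,e^{-\beta\int_0^1V(\varphi(s))\ud s}},
\end{equation}
where $h_j(s)=\frac12\hbar f_j'\sinh[\beta\hbar\omega_j(\frac12-s)]/\sinh(\beta\hbar\omega_j/2)$.
Indeed, the trace involves the kernel of $e^{-\beta H}$ between the points $\phi\pm\hbar f'/2$.
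An oscillator bridge between them is a closed bridge plus $h$, and Mehler's kernel supplies the
prefactor. The case $N=\infty$ follows by taking the limit. The denominator equals $Z/Z_0$,
where $Z_0$ is the free partition function.

Along $\hbar_n\to0$, $N_n\to N_*$, each Wick polynomial of $\varphi(s)+h(s)$ approaches the
ordinary polynomial of $\bar\varphi$ in every $L^p$. This is clear at fixed cutoff, and
Eq.~(\ref{wick}) controls the remainder. By Eq.~(\ref{nelson}), the exponentials converge too.
We obtain three facts.
\begin{itemize}
\item[(G1)] $\Tr\sigma_nU\to\int e^{iX}\ud\mu$ and $Z/Z_0\to\int e^{-\beta V}\ud\mu_0$.
\item[(G2)] The joint law of finitely many Wick polynomials and $\phi_j$ converges to the
classical one, and all moments stay bounded. The same holds for finitely many $\Pi_j$; their
moments are bounded by differentiating Eq.~(\ref{fk}) in $f'$.
\item[(G3)] $\Tr\sigma F_j^4\le C$ uniformly in $j$, $\hbar$ and $N$, because the $e_j$ are
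uniformly bounded.
\end{itemize}

Finally, as identities between matrix elements,
\begin{equation}\label{heis}
\dot\phi_j=\Pi_j,\quad\dot\Pi_j=-\omega_j^2\phi_j-F_j,\quad
\dot U=i(\dot X+\hbar G)U=iU(\dot X+\hbar G'),
\end{equation}
where $G$ and $G'$ are Wick polynomials with bounded coefficients. For finite $N$, the last
identity is the Taylor expansion of $UHU^\dagger$ and $U^\dagger HU$. To reach $N=\infty$, take
$R$ outside the spectrum of $H_\infty$, so that $\sP^N_R\to\sP^\infty_R$ in $\|\cdot\|_2$. Use
$\sP_R^N\le C_R\sigma$, the moment bounds, Eq.~(\ref{wick}) and
$\|B\xi\|_2^2\le\|B^2\xi\|_2\|\xi\|_2$ for self-adjoint $B$. They give
\begin{equation}\label{projconv}
X_\alpha\sP^N_R\to X_\alpha\sP^\infty_R,\qquad G_N\sP^N_R\to G_\infty\sP_R^\infty
\qquad\text{in }\|\cdot\|_2,
\end{equation}
and the identities pass to the limit.

\section{Uniqueness and stability of weak solutions}\label{app:weak}

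We first cast the quantum equation in the form (\ref{weak}). Write $\rho=\sq\xi\sq$, with $\xi$
in the Hilbert space of Hilbert-Schmidt operators, so that $\|\rho\|_1\le\|\xi\|_2$. The test
space $\cC$ now consists of the finite matrices. We call $\xi$ \emph{bounded} if $\xi=\sq B\sq$
with $|\xi|_\infty:=\|B\|<\infty$. Put $\sA\xi=\dot\xi$ and
\begin{align}
\sD_\alpha(s)\xi&=\frac1{i\hbar}\left(L_\alpha(s)\xi-\xi L_\alpha(s)^\dagger\right),\\
\|\sD\xi\|^2&=\sum_\alpha\frac{\gamma_\alpha}\beta\int w(s)\|\sD_\alpha(s)\xi\|_2^2\,\ud s,
\qquad w(s)=\frac2{\cosh2\pi s}.
\end{align}
This is Park's form \cite{park}. Since $e^{\pm a}q_j(a)$ is bounded, $L_\alpha$ and
$L_\alpha^\dagger$ are defined on every $|m\rangle$. We can therefore define $\sD$ by duality
with $\cC$, which makes it closed. For bounded $\xi$,
\begin{equation}\label{Dcomm}
\sD_\alpha(s)\xi=\frac1{i\hbar}\sq[Y_\alpha(s),B]\sq .
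\end{equation}
As $\int w=1$, the classical case fits the same notation with $\sD_\alpha(s)=\sD_\alpha$.

For a finite Hermitian matrix $Y$ and $L=e^{-\sa}Y$, the identity
$\int w(s)e^{4ias}\ud s=1/\cosh a$ gives
\[
\hbar^2\int w(s)\sD(s)^*\sD(s)\xi\,\ud s=M\xi+\xi M-2Y\xi Y,\qquad
M=\frac{1}{\cosh\sa}(L^\dagger L).
\]
In the last term, components with frequencies $a$ and $a'$ receive the factor
$(e^{a+a'}+e^{-a-a'})/\cosh(a+a')=2$. Furthermore, $\sq Y\sigma^{-1/4}=L$ and
$\sq M\sigma^{-1/4}=L^\dagger L+iK$. The truncated version of Eq.~(\ref{qme}) is thus
$\partial_t\xi=-\sA\xi-\sD_R^*\sD_R\xi$, where $\sD_R$ is the bounded operator built from
$\sP_RY_\alpha\sP_R$.

\begin{lem}\label{l:energy}
In both the quantum and the classical case, a bounded solution $u$ of Eq.~(\ref{weak}) with
$\|\sD u\|<\infty$ satisfies
\begin{equation}\label{energy}
\lambda\|u\|^2+\|\sD u\|^2=\re\langle u,g\rangle .
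\end{equation}
In particular, there is at most one such solution.
\end{lem}

\noindent\emph{Proof in the quantum case.} Constants may depend on $\hbar$, but not on $N$, $j$,
$s$ or $R\ge1$. From $X_\alpha^2\le C(H_0+1)/\omega_j$ and Eq.~(\ref{forms}),
\begin{equation}\label{X2}
\sum_{m,m'}\sigma_m^{1/4}|(X_\alpha)_{mm'}|^2\le C/\omega_j .
\end{equation}
Choose the $|m\rangle$ to be eigenvectors of the total momentum. Its modulus is bounded by
$H_0$, and hence by $2E_m+C$ on $|m\rangle$. Since $X_\alpha$ transfers momentum $\pm\hbar k_j$,
a nonzero entry requires $\hbar|k_j|\le2E_m+2E_{m'}+C$. If $E_{m'}\le R\le\hbar|k_j|/8$, this
implies $E_m\ge\hbar|k_j|/4-C$. Therefore
\begin{equation}\label{high}
\|\sq Y_\alpha(s)\sP_R\|_2^2\le Ce^{-\omega_j/C}\qquad\text{for }\hbar|k_j|\ge8R .
\end{equation}
In particular, $\|\sD v\|<\infty$ for $v\in\cC$.

Next consider a nonzero entry $(m,m')$ of $[Y_\alpha,\sP_R]$. Either $E_m\ge R/2$, and then
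$\sigma_m^{1/4}\le C/R^2$, or $E_{m'}-E_m\ge R/2$, and then $q_j^2\le C\omega_j^2/R^2$. With
Eq.~(\ref{X2}) this gives
\begin{equation}\label{low}
\|\sq[Y_\alpha(s),\sP_R]\|_2^2\le C\omega_j/R^2 .
\end{equation}

Let $u_R=\sP_Ru\sP_R\in\cC$. By Eqs.~(\ref{Dcomm}) and (\ref{high}), the modes with
$\hbar|k_j|\ge8R$ contribute at most $C|u|_\infty^2$ to $\|\sD u_R\|^2$. For each of the $O(R)$
other modes, the Leibniz rule and Eq.~(\ref{low}) give
\[
\|\sD_\alpha(s)u_R\|_2^2\le2\|\sD_\alpha(s)u\|_2^2+C|u|_\infty^2/R .
\]
Thus $\|\sD u_R\|$ is bounded. Since $u_R\to u$ and $\sD$ is closed, $\sD u_R\to\sD u$ weakly.
Take $v=u_R$ in Eq.~(\ref{weak}) and note that
$\re\langle\sA u_R,u\rangle=\re\langle\sA u_R,u_R\rangle=0$. The limit $R\to\infty$ is
Eq.~(\ref{energy}).

\medskip\noindent\emph{Proof in the classical case.} We may take $u$ and $g$ real. The
quantities $V$, $F=(F_j)\in\ell^2$ and $\sA V=F\cdot\Pi$ belong to every $L^p(\mu_0)$, and are
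limits there of their finite-cutoff versions. Moreover, $|F_j|\le C(1+|V|)$ and
$\sum_j\gamma_{j2}/\omega_j^2<\infty$, so $|\sD V|\le C(1+|V|)$ pointwise.

Put $\eta=(\ud\mu/\ud\mu_0)^{1/2}$ and $\chi=\chi_0(V/R)$, where $\chi_0$ is smooth, compactly
supported and equal to one near zero. Equation (\ref{weak}) and the definition of $\sD u$ extend
from $\cC$ to smooth functions of finitely many modes with polynomially bounded gradients. By
the convergence just noted, they extend further to $\chi\eta^{-1}$ times a polynomial. Hence
$z=\chi\eta u$ is bounded and has a weak derivative $\sD z\in L^2(\mu_0)$.

Let $z_M$ be the projection of $z$, in $L^2(\mu_0)$, on polynomials of degree at most $M$ in the
modes $|j|\le M$. The Hermite expansion shows that $z_M\to z$ and $\sD z_M\to\sD z$. Since
$\inf\gamma_{j1}>0$, also $\nabla_\Pi z_M\to\nabla_\Pi z$. The test functions
$v_M=\chi\eta^{-1}z_M$ converge to $\chi^2u$ in the graph norm of $\sD$, and
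\[
\langle\sA v_M,u\rangle=\int\Big(z\,\sA_0z_M-zF\cdot\nabla_\Pi z_M
+\frac\beta2zz_M\,F\cdot\Pi+\eta uz_M\,\sA\chi\Big)\ud\mu_0,
\]
where $\sA_0=\{\cdot,H_0\}_{\rm PB}$. The first term vanishes, because $\sA_0$ is antisymmetric
and preserves the range of the projection. As $M\to\infty$, the second and third terms cancel by
Gaussian integration by parts in $\Pi$. The last tends to $\int u^2\chi\,\sA\chi\,\ud\mu=O(1/R)$.
Finally, $\chi^2u\to u$ in the graph norm as $R\to\infty$, which proves Eq.~(\ref{energy}).
\hfill$\square$

\medskip
Equation (\ref{energy}) implies $\|u\|\le\|g\|/\lambda$ and $\|\sD u\|^2\le\|g\|^2/\lambda$. By
continuity, Eqs.~(\ref{weak}) and (\ref{energy}) hold for the resolvent of a solving semigroup
applied to any $g$.

All our limits follow from the next lemma. It is a variant of the usual argument for convergence
of forms; compare Refs.~\cite{KS,toelle}. We call $v$ \emph{admissible} if it may be used as a
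test vector in Eq.~(\ref{weak}) and in the duality that defines $\sD$.

\begin{lem}\label{l:stab}
Consider a target problem, quantum or classical, and a sequence of quantum problems on the same
Hilbert space, possibly truncated. Assume that the latter are solved by semigroups with
$|\sT_t^n\xi|_\infty\le2|\xi|_\infty$, and that:

(i) every $v\in\cC$ is the limit of admissible $v_n$ with $\sup_n|v_n|_\infty<\infty$,
$\sA_nv_n\to\sA v$, $\sD_nv_n\to\sD v$, and $\sD_{n,\alpha}(s)^*v_n\to\sD_\alpha(s)^*v$ for each
$\alpha$ and $s$, boundedly on compact $s$-intervals;

(ii) weak limits of sequences with $\sup_n|u_n|_\infty<\infty$ are bounded.

Then the target problem has a unique solving semigroup, and $\sT_t^n\to\sT_t$ strongly, uniformly
on compact time intervals.
\end{lem}

\noindent\emph{Proof.} Let $g\in\cC$, take $g_n\to g$ as in (i), and let $u_n$ be the resolvent
of $\sT^n$ applied to $g_n$. Along a subsequence, $u_n\to u$ and $\sD_nu_n\to y$ weakly. By (ii),
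$u$ is bounded. Integrate
$\langle v_n,\sD_{n,\alpha}(s)u_n\rangle=\langle\sD_{n,\alpha}(s)^*v_n,u_n\rangle$ over an
arbitrary compact interval and pass to the limit. This shows that $y=\sD u$.

By (i), $u$ solves Eq.~(\ref{weak}). Lemma \ref{l:energy} shows that $u$ is independent of the
subsequence and that $\lambda\|u_n\|^2+\|\sD_nu_n\|^2\to\lambda\|u\|^2+\|\sD u\|^2$. The
convergence is therefore strong. By density, the resolvents converge strongly to operators
$\mathsf R_\lambda$, whose range is independent of $\lambda$ by the resolvent identity.

Equation (\ref{weak}) and the bounds on $u$ give
$\langle v,\lambda\mathsf R_\lambda g-g\rangle\to0$ as $\lambda\to\infty$, so this range is dense.
The Trotter-Kato theorem \cite{EN} states that, in this situation, $\mathsf R_\lambda$ is the
resolvent of a contraction semigroup and that the semigroups converge as claimed.
\hfill$\square$

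\section{Derivation of the CPTP evolution -- Proposition \ref{p:main}}\label{app:main}

(a) The truncated semigroups fix $\sigma$, because $\sD_R\sigma^{1/2}=0$. Being positive, they
preserve $-\sigma\le\rho\le\sigma$. Splitting $\xi$ into Hermitian and anti-Hermitian parts gives
the bound on $|\cdot|_\infty$ required in Lemma \ref{l:stab}. For $v\in\cC$ and large $R$, we have
$\sD_Rv=\sP_R(\sD v)\sP_R$, and likewise for each $\sD_\alpha(s)^*$. Thus (i) holds with $v_R=v$.
Condition (ii) follows from weak-$*$ compactness of operator balls.

The lemma gives trace-norm convergence on the dense set of $\rho=\sq\xi\sq$, and hence for all
$\rho$. Complete positivity, conservation of the trace and invariance of $\sigma$ pass to the
limit. Strong continuity follows because the convergence is locally uniform in time.

(b) Let $\xi$ be bounded. Its orbit lies in a ball of $|\cdot|_\infty$, which is compact in the
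Hilbert-Schmidt norm. Any limit point $\xi_\infty$ as $t\to\infty$ is bounded and satisfies
$\|\sT_t\xi_\infty\|_2=\|\xi_\infty\|_2$ for all $t$. Vectors with this property form the closed
invariant subspace $\bigcap_t\ker(1-\sT_t^*\sT_t)$. It contains the bounded vector
$u=\mathsf R_\lambda\xi_\infty=\sq B\sq$. The derivative of $\|\sT_tu\|_2^2$ at $t=0$ vanishes, so
Eq.~(\ref{energy}) gives $\sD u=0$.

Thus $\langle m|[Y_{j1}(s),B]|m'\rangle=0$ for all $s$. This is an absolutely convergent
trigonometric series, so the coefficient of each frequency vanishes. We divide it by $q_j>0$ and
sum again, with and without a factor of the frequency. It follows that $B$ commutes with $\phi_j$
and with $\Pi_j=\dot\phi_j$, as forms on the span of the $|m\rangle$.

This span is a core for $\phi_j$ and $\Pi_j$. Indeed, both are bounded relative to $(H+C)^{1/2}$,
whose domain contains all finite combinations of occupation-number states. Hence $B$ commutes with
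all Weyl operators, and is a scalar by irreducibility. Letting $\lambda\to\infty$ shows that
$\xi_\infty\propto\sigma^{1/2}$. The constant is fixed by the trace. Density and trace-norm
contractivity give (b) for every state.

(c) For $v\in\cC$, choose $R$ large and outside the spectrum of $H_\infty$, and let
$v_N=\sP_R^Nv\sP_R^N$. Norm resolvent convergence gives $v_N\to v$, $\sA_Nv_N\to\sA v$, and a
bound on $|v_N|_\infty$. The operators $L_\alpha$ and $L_\alpha^\dagger$ are averages of
$X_\alpha(s)$ with Schwartz kernels independent of $N$. By Eq.~(\ref{projconv}),
$\sD_{N,\alpha}(s)v_N$ and $\sD_{N,\alpha}(s)^*v_N$ converge, boundedly in $s$. Equation
(\ref{high}) dominates the sum over $\alpha$, which proves (i). Condition (ii) follows from
weak-$*$ compactness and the convergence of $\sq$.

Lemma \ref{l:stab} gives convergence on compact time intervals. For $t\ge t_0$, the distance of
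$\Lambda^N_t\rho$ from its Gibbs state is at most the distance at $t_0$. By (b) and the
convergence of the Gibbs states, this is small when first $t_0$ and then $N$ are large.
\hfill$\square$

\section{Derivation of the classical limit -- Proposition \ref{p:cl}}\label{app:cl}

We often drop the index $n$, and write $\Psi=\sigma_n^{1/2}$. Constants are independent of $n$.

\subsection{A common Hilbert space}

The Weyl relations give $\Op(g)\Op(g')=\Op(gg')+O(\hbar)$ in operator norm. With (G1), they imply
$\langle\Op(g)\Psi,\Op(g')\Psi\rangle\to\langle g,g'\rangle_{L^2(\mu)}$. Take an orthonormal basis
$g_i\in\cC$ of $L^2(\mu)$. Orthonormalize the vectors $\Op(g_i)\Psi$ for $i\le i_n$, with
$i_n\to\infty$ slowly, and complete them to a basis. This identifies the Hilbert-Schmidt space
unitarily with $L^2(\mu)$, in such a way that $\Op(g_i)\Psi\to g_i$. By approximation,
$\Op(g)\Psi\to g$ for all $g\in\cC$.

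Define $\|B\|_*=\max(\|B\sq\|_4,\|\sq B\|_4)$. This norm is invariant under $B\mapsto B(s)$ and is
at most $\|B\|$. For normal $B$, the Cauchy-Schwarz inequality gives
$\|B\|_*^4\le\Tr\sigma|B|^4$. We say that $B_n$ has the \emph{symbol} $b\in L^4(\mu)$ if
\[
\inf_{g\in\cC}\Big(\|b-g\|_{L^4}+\limsup_n\|B_n-\Op(g)\|_*\Big)=0 .
\]
By (G2), Wick polynomials, polynomials in the $\phi_j$, and polynomials in the $\Pi_j$ have their
classical counterparts as symbols. To see this, take $g$ depending only on $\phi$ or only on
$\Pi$.

\begin{lem}\label{l:symbol}
Let $B$ and $B'$ have symbols $b$ and $b'$. Then $B(s)$ has the symbol $b$ for each $s$, and
\[
\sq BB'\sq,\qquad B\sq B'\sq,\qquad \sq B\sq B'
\]
all converge to $bb'$ in $L^2(\mu)$.
\end{lem}

\noindent\emph{Proof.} By H\"older's inequality it suffices to treat Weyl operators $U$. Equation
(\ref{heis}) and (G2) bound $\|\dot U\|_*$, $\|\dot U\Psi\|_2$ and $\|\Psi\dot U\|_2$. The first
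bound gives $\|U(s)-U\|_*\le C\hbar|s|$. Next,
\[
|\sigma_m^{1/4}\sigma_{m'}^{1/4}-\sigma_{m'}^{1/2}|
\le\tfrac\beta2|E_m-E_{m'}|\,(\sigma_m^{1/2}+\sigma_{m'}^{1/2}).
\]
So the other two bounds show that $\sq U\sq$, $U\Psi$ and $\Psi U$ differ by $O(\hbar)$ in
$\|\cdot\|_2$. The Weyl relations complete the proof. \hfill$\square$

\medskip
We also need, for real $g\in\cC$,
\begin{equation}\label{tracenorm}
\|\Psi\Op(g)\Psi\|_1\to\|g\|_{L^1(\mu)} .
\end{equation}
For any $g_1,g_2\in\cC$, H\"older's inequality bounds the upper limit by
$\|g_1\|_{L^2}\|g_2\|_{L^2}+\|g-g_1g_2\|_{L^2}$. We let $g_1$ and $g_2$ approach $|g|^{1/2}$ and
$g/|g|^{1/2}$ in $L^4$. This upper bound holds for complex $g$ as well.

For the lower bound, take a real $h\in\cC$ close to the sign of $g$. Fix a compact interval
containing the range of $h$ and the spectra of all $\Op(h)$. On it, choose a polynomial $\pi$ with
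$|\pi|\le1$ that approximates truncation to $[-1,1]$. Then $\|\pi(\Op(h))\|\le1$, while
$\Tr[\pi(\Op(h))\Psi\Op(g)\Psi]\to\int\pi(h)g\,\ud\mu$. The last integral can be made arbitrarily
close to $\|g\|_{L^1}$.

\subsection{Convergence of the semigroups}

We check the hypotheses of Lemma \ref{l:stab}. For $v=e^{iX}$, take $v_n=\sq U\sq$, and extend
linearly. Equation (\ref{heis}) and Lemma \ref{l:symbol} give $v_n\to v$ and $\sA_nv_n\to\sA v$.
Condition (ii) follows from
$|\langle v_n,u_n\rangle|\le|u_n|_\infty\|\Psi\Op(v)\Psi\|_1$ and the upper bound in
Eq.~(\ref{tracenorm}).

The main step is the convergence of $\sD_nv_n$. It involves a factor $1/\hbar$ and a sum over all
modes. For $\zeta_j=X_{j1}+iX_{j2}$, the field equation (\ref{heis}) integrates to
\begin{equation}\label{duhamel}
\zeta_j(s)=e^{-i\beta\hbar\omega_js}\zeta_j
-\frac{i\beta\hbar}{\omega_j}\int_0^se^{-i\beta\hbar\omega_j(s-s')}F_j(s')\,\ud s' .
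\end{equation}
We insert this formula and its adjoint in $(i\hbar)^{-1}\sq[X_\alpha(s),U]\sq$.

For the free term, we have exactly $(i\hbar)^{-1}[\zeta_j,U]=\Op(\{\zeta_j,v\}_{\rm PB})$. Its
contribution is bounded, vanishes unless $j$ is one of the finitely many modes in $X$, and tends
to $\sD_\alpha v$.

In the interaction term the factor $\hbar$ cancels. By H\"older's inequality and (G3),
\[
\|\sq[F_j(s'),U]\sq\|_2\le2\|F_j\|_*\le C ,
\]
uniformly in $j$ and $s'$. For fixed $j$ and $s'$, the left side tends to zero by Lemma
\ref{l:symbol}, because both orderings have the same limit. The interaction term therefore tends
to zero and is bounded by $C|s|/\omega_j$.

Now $Y_\alpha(s)=\int\check q_j(s')X_\alpha(s+s')\,\ud s'$, where
$\check q_j(s)=b_j\check\theta(b_js)$ and $b_j=1+\beta\hbar\omega_j\ge1$. These kernels have
integral one, and $\int(1+|s|)|\check q_j|\,\ud s\le C$. For fixed $j$ they converge in Schwartz
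space. By Eq.~(\ref{Dcomm}), $\sD_{n,\alpha}(s)v_n\to\sD_\alpha v$ and
\begin{equation}\label{domination}
\|\sD_{n,\alpha}(s)v_n\|_2\le C_v\,\frac{1+|s|}{\omega_j}.
\end{equation}
Since $\sum_\alpha\gamma_\alpha/\omega_j^2<\infty$, dominated convergence gives
$\sD_nv_n\to\sD v$.

For the adjoint, note that $L_\alpha^\dagger-L_\alpha=-\frac{i}{2}\beta\hbar J_\alpha$, where
$J_\alpha=\frac{\sinh\sa}{\sa}\,q_j(\sa)\dot X_\alpha$. Consequently,
\begin{equation}
\sD_\alpha(s)^*\xi=-\sD_\alpha(s)\xi+\frac\beta2\left(J_\alpha(s)\xi+\xi J_\alpha(s)\right).
\end{equation}
For fixed $j$, $J_\alpha$ is an average of $\dot X_\alpha(s)$ with kernels of integral one that
converge in Schwartz space. By Lemma \ref{l:symbol}, the right side at $\xi=v_n$ tends to
$-\sD_\alpha v+\beta\{X_\alpha,H\}_{\rm PB}\,v=\sD_\alpha^*v$, boundedly on compact $s$-intervals.

It remains to see that $v_n$ is admissible. It is bounded and $\|\sD_nv_n\|<\infty$, so the proof
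of Lemma \ref{l:energy} gives $\sD_n(\sP_Rv_n\sP_R)\to\sD_nv_n$ weakly as $R\to\infty$. The
corresponding limits for $\sA_n$ and $\sD_{n,\alpha}(s)^*$ hold strongly, because $\|\dot U\|_*$
and $\|L_\alpha\|_*$ are finite. Lemma \ref{l:stab} now shows that $\sT_t$ exists, is unique, and
is the strong limit of $\sT^n_t$.

\subsection{Convergence of states}

By Eq.~(\ref{tracenorm}) and the triangle inequality, Eq.~(\ref{conv}) is equivalent to
\[
\inf_g\Big(\|r-g\|_{L^1}+\limsup_n\|\rho_n-\Psi\Op(g)\Psi\|_1\Big)=0 .
\]
The relation $\Rightarrow$ is therefore linear and closed under approximation. It implies
$\|\rho_n\|_1\to\|r\|_{L^1}$ and, by Lemma \ref{l:symbol}, convergence of characteristic
functions. If Hermitian operators $\xi_n$ converge to a real $u\in L^2(\mu)$, then
\begin{equation}\label{products}
\sq\xi_n\sq\Rightarrow u\mu,\qquad \xi_n\Op(g)\xi_n\Rightarrow u^2g\,\mu
\qquad(g\in\cC\text{ real}).
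\end{equation}
This follows from H\"older's inequality on approximating $\xi_n$ by $\sq\Op(h)\sq$, with $h$ close
to $u$. Normalizing $\Psi\Op(h)^2\Psi$ and taking a diagonal sequence shows that every probability
density is a limit of states.

For real $g\in\cC$, the first relation gives
$\Lambda_t^{(n)}(\Psi\Op(g)\Psi)\Rightarrow(\sT_tg)\mu$. Since $\Lambda_t^{(n)}$ contracts the
trace norm, $\sT_t$ contracts the $L^1$ norm. Approximation extends the convergence to every
$\rho_n\Rightarrow r\mu$. Convergence of traces and trace norms shows that probability densities
are preserved.

Finally, let $\Psi'$ and $\mu'$ belong to another polynomial. Use the Feynman-Kac formula with $V$
on one half of the thermal circle and $V'$ on the other. For $h\in\cC$ depending only on $\phi$,
Appendix \ref{app:gibbs} gives
\[
\Tr[\Psi'\Op(h)\Psi]\to\int h\,(\ud\mu'/\ud\mu)^{1/2}\,\ud\mu .
\]
As $\|\Psi'\|_2=1$ and the density depends only on $\phi$, it follows that
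$\Psi'\to(\ud\mu'/\ud\mu)^{1/2}$. By Eq.~(\ref{products}), $\Psi'\Op(g)\Psi'\Rightarrow g\mu'$.
Approximation and symmetry show that the two reference states define the same convergence.
\hfill$\square$

\section{Derivation of the thermodynamic laws and their limit -- Proposition \ref{p:thermo}}
\label{app:thermo}

We use Frenkel's formula \cite{frenkel}, in the form given in Ref.~\cite{HT}. It holds for density
matrices on any separable Hilbert space \cite{jencova}:
\begin{equation}\label{frenkel}
\Srel(\rho|\sigma)=\int_1^\infty\left[\frac{\Tr(\rho-y\sigma)_+}{y}
+\frac{\Tr(\sigma-y\rho)_+}{y^2}\right]\ud y .
\end{equation}
The same formula holds for $\SKL$. For each $y$, the integrand does not increase under a CPTP map
that fixes $\sigma$.

(a) Since $\Tr e^{-\beta H/2}<\infty$, the Gibbs variational principle gives
$\frac\beta2\Tr\rho H\le\Srel(\rho|\sigma)+C$. Conversely, finite energy implies finite entropy
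and
\[
\Srel(\rho|\sigma)=\beta\Tr\rho H-S+\ln Z .
\]
On an interval of constant $P$, the relative entropy does not increase. The energy thus stays
finite, and $\Delta S-\beta Q$ equals the decrease of $\Srel$, as in Ref.~\cite{spohn}. At a jump,
$S$ is unchanged. By Eq.~(\ref{forms}) and the common core, the energy stays finite and changes by
$\Tr\rho\,\delta_iV$. Summation gives Eq.~(\ref{laws}).

(b) By Proposition \ref{p:cl} and the independence of the reference state,
$\rho_n(t)\Rightarrow\nu_t$ throughout the protocol. Because
$\Tr B_+=\frac12(\|B\|_1+\Tr B)$, the integrand of Eq.~(\ref{frenkel}) converges pointwise to the
classical one. This is true with the Gibbs state of any polynomial as second argument.

Suppose that the relative entropy converges at the start of an interval of constant $P$. At later
times in the interval, the integrand is dominated by the initial one, which converges both
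pointwise and in integral. The generalized dominated convergence theorem gives convergence of the
relative entropy throughout the interval.

At a jump from $P$ to $P'$, let $\sigma^\epsilon$ be the Gibbs state of $P+\epsilon(P'-P)$. For
small $|\epsilon|$ and for $\epsilon=1$,
\begin{equation}\label{tilt}
\Srel(\rho_n|\sigma_n^\epsilon)=\Srel(\rho_n|\sigma_n)
+\epsilon\beta\Tr\rho_n\delta V+\ln(Z_n^\epsilon/Z_n).
\end{equation}
The classical identity is the same. Its terms are finite because $\delta V$ has an exponential
moment under $\mu$. The first term on the right converges by hypothesis, and the last by (G1).
Fatou's lemma in Eq.~(\ref{frenkel}) gives
$\liminf\Srel(\rho_n|\sigma_n^\epsilon)\ge\SKL(\nu|\mu^\epsilon)$. Hence
\[
\liminf_n\;\epsilon\Tr\rho_n\delta V\ge\epsilon\int\delta V\,\ud\nu .
\]
Both signs of $\epsilon$ are allowed, so the work at this jump converges. Equation (\ref{tilt})
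with $\epsilon=1$ then gives convergence of the relative entropy after the jump. Induction over
the steps proves Eq.~(\ref{thermolimit}).

(c) In the finite-mode model, $H$ has the classical Hamiltonian $H_{\rm cl}$ as its symbol. By
Lemma \ref{l:symbol}, $Hv_n\to H_{\rm cl}v$ for $v\in\cC$, and $\cC$ is a core for multiplication
by $H_{\rm cl}$. Left multiplication by $H$ thus converges in the strong resolvent sense, and
$f(H)\Psi\to f(H_{\rm cl})$ for bounded continuous $f$.

This extends to $f(H)=e^{\mp\beta H/8}$, because $\Tr\sigma e^{\mp\beta H/2}$ is bounded. The bound
follows from (G1) at the temperatures involved, since ratios of free partition functions are
bounded for finitely many modes. By Eq.~(\ref{products}), the Gibbs states at inverse temperatures
$\beta(1\pm\frac14)$ converge, and so do the ratios of their partition functions to $Z$. Repeating
the argument of Eq.~(\ref{tilt}) with $H$ in place of $\delta V$ and $\epsilon=\pm\frac14$, we find
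that the mean energy converges at each time. Hence so do $Q_n$ and
$\Delta S_n=\Sigma_n+\beta Q_n$. \hfill$\square$

\end{document}
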